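\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand{\ku}{{\Bbbk}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\uno}{{\mathbf 1}}
\newcommand{\ot}{\otimes}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\ca}{{\mathcal C}}
\newcommand{\Do}{{\mathcal D}}
\newcommand{\Mo}{{\mathcal M}}
\newcommand{\No}{{\mathcal N}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\rev}{{\rm rev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ptr}{\operatorname{ptr}}
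\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\sVect}{\operatorname{sVec}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\def\pf{\begin{proof}}
\def\epf{\end{proof}}

\begin{document}

\title[Braided categories of square-free dimension]{Braided finite tensor categories of square-free dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic zero, every braided finite tensor category of square-free Frobenius--Perron dimension is semisimple. In particular, every quasitriangular quasi-Hopf algebra of square-free dimension is semisimple, and every quasitriangular Hopf algebra of square-free dimension is a group algebra.
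\end{abstract}

\maketitle

\section*{Introduction}

A finite tensor category $\ca$ has a \emph{Frobenius--Perron dimension} $\FP\ca$. For the category of representations of a finite-dimensional quasi-Hopf algebra, it is the dimension of the algebra. In characteristic zero the Taft algebras show that every integer divisible by the square of a prime is the dimension of a non-semisimple category. The converse is an open problem: \emph{is every finite tensor category of square-free dimension semisimple?} For Hopf algebras of prime dimension this goes back to Kaplansky's eighth conjecture.

\medbreak

The answer is known to be positive for the following classes:
\begin{itemize}
\item[1.] Hopf algebras of prime dimension \cite{Z};
\item[2.] Hopf algebras of dimension $pq$ \cite{ZLY}, after the partial results of \cite{Ng1}, \cite{Ng2};
\item[3.] finite tensor categories of prime dimension \cite{EGNO2};
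\item[4.] finite tensor categories of dimension $pq$ \cite{EN};
\item[5.] quasitriangular Hopf algebras of odd square-free dimension \cite{Na}.
\end{itemize}
Only the last result allows more than two primes, and it needs both a fiber functor and odd dimension. Braided categories of square-free dimension that are assumed to be semisimple were studied in \cite{BN} and \cite{BD}.

\medbreak

In this paper we solve the problem for braided categories. \emph{Every braided finite tensor category of square-free Frobenius--Perron dimension is semisimple} (Theorem \ref{main}). There is no restriction on the number of primes or on parity, and the category is not assumed to be integral, pivotal or non-degenerate. We do not solve the problem for categories without a braiding, see Remark \ref{limits}.

\medbreak

In the semisimple case the main tool is the fact that $(\FP X)^2$ divides the dimension of a modular category for every simple object $X$ \cite{EG}. We replace it by a parity argument. A character $\chi$ of the Grothendieck ring has a \emph{codegree} $f_\chi$, which is divisible by the different of the field of values of $\chi$. This falls just short of divisibility by a given prime $p$. Using a quadratic form on the Grothendieck group of a suitable module category, we show that the borderline valuation is impossible when $p$ divides the dimension exactly once. All the relevant codegrees are then as large as they can be, and this forces semisimplicity.

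\medbreak

Several ingredients come from earlier work. The description of the simple projective objects of a factorizable category is due to Gainutdinov and Runkel \cite{GR}. From \cite{EGNO2} and \cite{EN} we take the use of codegrees, of the center of a pivotal equivariantization and of its Frobenius--Perron object, and also the final step of computing a multiplicity in a high tensor power. Lemma \ref{mass} extends \cite[Lemma 3.1]{EN}. The divisibility by the different is in the spirit of Jacobinski's conductor formula \cite{J}. The second case of Proposition \ref{existence} is a categorical form of a parity argument of Ng \cite{Ng1}.

\medbreak

Section \ref{s:prelim} fixes the notation and recalls what we need about factorizable categories. Section \ref{s:different} contains the arithmetic lemma. In Section \ref{s:equi} we simplify a minimal counterexample by de-equivariantization, make it ribbon by an equivariantization, and describe the center of the result. In Section \ref{s:admissible} we show that the characters we need exist, and we attach a simple projective object to each of them. The module category and its quadratic form are constructed in Section \ref{s:module}. The main theorem and its consequences are in Section \ref{s:main}.

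\section{Preliminaries and notation}\label{s:prelim}

We work over an algebraically closed field $\ku$ of characteristic zero, and we identify the algebraic closure of $\Q$ in $\ku$ with a subfield of $\mathbb C$. Our general reference is \cite{EGNO}. Tensor subcategories are full and closed under subquotients. Associativity constraints are omitted.

\subsection{Finite tensor categories}\label{ss:finite}

Let $\ca$ be a finite tensor category. We write $\Irr\ca$ for the set of its simple objects, $P_X$ for the projective cover of $X\in\Irr\ca$, and $d_Y=\FP Y$. The Grothendieck ring $\Gr\ca$ acts on the group $K_0(\ca)$ with basis $\{P_X\}$. An object and its class are denoted by the same letter, and $[x:X]$ is the coefficient of $X\in\Irr\ca$ in $x\in\Gr\ca$. Let $J_\ca\subseteq\Gr\ca\ot\ku$ be the ideal spanned by the projective objects. Put $R_\ca=\sum_X d_XP_X$, so that $\FP\ca=\FP R_\ca$.

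We use the following standard facts, see \cite[Chapters 6 and 7]{EGNO} and \cite[(2)]{EGNO2}.
\begin{itemize}
\item Projective objects are injective. The category $\ca$ is semisimple if and only if $\uno$ is projective.
\item $\FP\ca$ is an algebraic integer, and it is divisible by the dimension of any tensor subcategory. The trivial component of a faithful $G$-grading has dimension $\FP\ca/|G|$.
\item A surjective tensor functor $F:\ca\to\ca_1$ preserves projective objects. If $r=\FP\ca/\FP\ca_1$, then $F(R_\ca)=rR_{\ca_1}$, and the right adjoint of $F$ sends $\uno$ to an object of dimension $r$. If $r=1$, then $F$ is an equivalence.
\end{itemize}

Suppose that $\ca$ is braided. Then $\Gr\ca$ is commutative and $X^{**}\simeq X$. The \emph{monodromy} is $m_{X,Y}=c_{Y,X}c_{X,Y}$. An object $X$ is \emph{transparent} if $m_{X,Y}=\id$ for all $Y$, and the transparent objects form the M\"uger center $\ca'$.

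\subsection{Characters and codegrees}

Let $\ca$ be braided, and let $\chi:\Gr\ca\to\ku$ be a character. Its values are algebraic integers. Also $|\chi(Y)|\leq d_Y$, because $\chi(Y)$ is an eigenvalue of multiplication by $Y$. Following \cite{EGNO2}, set
$$E_\chi=\sum_{X\in\Irr\ca}\chi(X^*)P_X,\qquad f_\chi=\chi(E_\chi).$$
The number $f_\chi$ is the \emph{codegree} of $\chi$, and $|f_\chi|\leq\FP\ca$. The multiplicity of $P_Z$ in $Y\ot P_X$ is $[Y^*\ot Z:X]$. Hence $xE_\chi=\chi(x)E_\chi$ in $K_0(\ca)\ot\ku$ for all $x\in\Gr\ca$.

\begin{lema}\label{grading}
If $|f_\chi|=\FP\ca$, then $X\mapsto\chi(X)/d_X$, for $X\in\Irr\ca$, is the degree function of a grading of $\ca$ by a finite group of roots of unity. In this case $f_\chi=\FP\ca$.
\end{lema}
\pf The hypothesis forces $|\chi(X)|=d_X$ and $|\chi(P_X)|=d_{P_X}$ for every simple $X$. Put $\deg X=\chi(X)/d_X$. By the equality case of the triangle inequality, all composition factors of $P_X$ have degree $\deg X$, and all composition factors of $X\ot Y$ have degree $\deg X\deg Y$. Both assertions follow. \epf

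\subsection{Factorizable pivotal categories}

Let $\Do$ be a factorizable braided finite tensor category with a pivotal structure. Write $\ptr_X$ for the left partial trace over $X$, and put
$$\rho(X)_Y=\ptr_X(m_{X,Y})\in\End(Y).$$
We need the following results of \cite{GR} and \cite[Sections 3 and 4]{EGNO2}. They are collected in \cite[Section 3]{EN}.

\begin{teo}\label{GR}
The map $\rho$ induces an injective algebra homomorphism $\Gr\Do\ot\ku\to\End(\Id_\Do)$. For every simple projective $W\in\Do$, the projector onto the block of $W$ is $\rho(q_W)$ for an idempotent $q_W$, and $J_\Do^2=\bigoplus_W\ku\, q_W$.\qed
\end{teo}

For a simple projective $W$, let $\omega_W$ be the character given by $\rho(x)_W=\omega_W(x)\id_W$. Then $xq_W=\omega_W(x)q_W$, and $W$ is determined by $\omega_W$. Since $\FP$ does not vanish on $J_\Do^2$, there is a unique simple projective $Q$ with $\omega_Q=\FP$. It is called the \emph{Frobenius--Perron object}. In $\Gr\Do\ot\ku$ we have $R_\Do=q_QR_\Do=(\FP\Do)\,q_Q$.

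\medbreak

A unimodular pivotal finite tensor category has a \emph{modified trace} \cite{GKP}, \cite{GR}. This is a family of linear forms $t_P:\End(P)\to\ku$, for $P$ projective, such that
$$t_P(gh)=t_{P'}(hg),\qquad t_{X\ot P}=t_P\circ\ptr_X,$$
and such that the pairings $(g,h)\mapsto t_P(gh)$ on $\Hom(P',P)\times\Hom(P,P')$ are non-degenerate. Factorizable categories are unimodular \cite{ENO1}, so $\Do$ has a modified trace.

Let $U,Y\in\Do$ be projective and let $h\in\End(U)$. Conjugation by $c_{U,Y}$ gives
\begin{equation}\label{hopf}
t_U\big(h\,\rho(Y)_U\big)=t_Y\big(\ptr_U((h\ot\id_Y)\,m_{U,Y})\big).
\end{equation}
In particular, $H(U,Y)=t_U(\rho(Y)_U)$ is a symmetric bilinear form on $K_0(\Do)\ot\ku$.

\begin{lema}\label{mass}
Let $\varepsilon\in\Gr\Do\ot\ku$ be an idempotent, and let $\No$ be the sum of the blocks of $\Do$ on which $\rho(\varepsilon)$ is the identity. Put $R_\No=\sum_{X\in\Irr\No}d_XP_X$. Then
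$$[\varepsilon Q:Q]=\FP R_\No/\FP\Do.$$
\end{lema}
\pf Since $\rho(\varepsilon Q)=\rho(\varepsilon)\rho(Q)$, we have
$$H(R_\Do,\varepsilon Q)=H(R_\No,Q)=H(Q,R_\No)=t_Q(\id)\FP R_\No.$$
On the other hand, $\rho(R_\Do)$ is $\FP\Do$ times the projector onto the block of $Q$. Hence $H(\varepsilon Q,R_\Do)=t_Q(\id)\,[\varepsilon Q:Q]\FP\Do$. Finally, $t_Q(\id)\neq0$ by non-degeneracy. \epf

\section{Codegrees and the different}\label{s:different}

In this section $\Lambda$ is a commutative ring that is free of finite rank over $\Z$, and $I\subseteq\Lambda$ is an ideal. We fix the following data.
\begin{itemize}
\item Two $\Lambda$-modules $L$ and $L'$, free of finite rank over $\Z$, and a perfect pairing $\langle\,,\rangle:L'\times L\to\Z$ such that $\langle xy',y\rangle=\langle y',xy\rangle$ for $x\in\Lambda$.
\item A $\Lambda$-linear map $C:L'\to L$ such that $IL\subseteq C(L')$.
\item A character $\chi$ of $\Lambda$ whose values generate a number field $K$, with ring of integers $\Oc_K$ and different $\dd$.
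\item An element $E\in I\ot\Oc_K$ such that $xE=\chi(x)E$ for all $x\in\Lambda$, and $f:=\chi(E)\neq0$.
\end{itemize}
Then $e=E/f$ is an idempotent of $\Lambda\ot K$. For a prime $\pp$ of $K$, let $v_\pp$ be the valuation with value group $\Z$.

\begin{lema}\label{parity}
Assume that $\dim_Ke(L\ot K)=1$. Let $y\in L'$ be such that $w:=\langle y,eC(y)\rangle\neq0$. Let $\pp$ be a prime of $K$ above $p$, with ramification index $r$. If $v_\pp(w)\equiv r\pmod 2$, then $v_\pp(f)\geq r$.
\end{lema}
\pf Let $\Oc$ be the ring of integers of the completion $K_\pp$, and write $L_p=L\ot\Z_p$, $L'_p=L'\ot\Z_p$. Extend the trace of $K_\pp/\Q_p$ to a map $\Tr:\Lambda\ot K_\pp\to\Lambda\ot\Q_p$, and define
$$\iota:K_\pp\to\Lambda\ot\Q_p,\qquad\iota(a)=\Tr(ae)=\sum_\sigma\sigma(a)\sigma(e).$$
Here $\sigma$ runs over the $\Q_p$-embeddings of $K_\pp$ into $\overline{\Q}_p$. The characters $\sigma\chi$ are distinct, so the $\sigma(e)$ are orthogonal idempotents. Therefore $\iota$ is multiplicative, $\chi\iota=\id$, and $e\,\iota(a)=ae$.

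If $a\in\dd^{-1}\Oc$, then $\iota(af)=\Tr(aE)$ belongs to $I\ot\Z_p$. Applying $\chi$ we get $af\in\Oc$. Thus
$$v_\pp(f)\geq v_\pp(\dd)\geq r-1,$$
where the second inequality is Dedekind's theorem on the different.

Suppose that $v_\pp(f)<r$. Then $v_\pp(f)=v_\pp(\dd)=r-1$, and the previous paragraph shows that $\iota(\Oc)\subseteq I\ot\Z_p$. In particular $\varepsilon=\iota(1)$ is an idempotent in $I\ot\Z_p$. So $\varepsilon L_p$ and $\varepsilon L'_p$ are direct summands of $L_p$ and $L'_p$, in perfect duality over $\Z_p$. They are $\Oc$-modules through $\iota$, and they are free of rank one because $\dim_K e(L\ot K)=1$. Moreover $C(\varepsilon L'_p)=\varepsilon L_p$, because $IL\subseteq C(L')$.

Let $g$ be a generator of $\varepsilon L'_p$. Then $C(g)$ generates $\varepsilon L_p$. Put $\beta=\langle g,eC(g)\rangle\in K_\pp$. For $a,b\in\Oc$ we have
$$\langle\iota(a)g,\iota(b)C(g)\rangle=\Tr(ab\beta).$$
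This pairing is perfect, so $\beta$ generates $\dd^{-1}\Oc$. Writing $\varepsilon y=\iota(\alpha)g$ we obtain $w=\alpha^2\beta$. Hence $v_\pp(w)\equiv r-1\pmod2$, a contradiction. \epf

\section{Equivariantization of a minimal counterexample}\label{s:equi}

From now until the end of the proof of Theorem \ref{main}, we assume that there is a non-semisimple braided finite tensor category of square-free dimension. We fix one, $\Bc$, for which $n=\FP\Bc$ is minimal.

\subsection{First reductions}

\begin{lema}\label{reduction}
\begin{itemize}
\item[1.] $\Bc$ has no faithful grading by a non-trivial group.
\item[2.] $\Bc$ is integral, and its invertible objects are transparent.
\item[3.] $\Bc'=\Vect$ or $\Bc'=\sVect$.
\end{itemize}
\end{lema}
\pf 1. The trivial component of such a grading is braided and non-semisimple. Its dimension is a rational algebraic integer, hence a proper divisor of $n$. This contradicts minimality.

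\smallbreak

2. Every Galois conjugate of the character $\FP$ has codegree $n$. By Lemma \ref{grading} and part 1, it is equal to $\FP$. So $\Bc$ is integral. The monodromy with an invertible object is a tensor automorphism of $\Id_\Bc$ of finite order. It defines a grading, so it is trivial.

\smallbreak

3. By Deligne's theorem \cite{D}, $\Bc'$ is the category of representations of a finite supergroup. Such a supergroup is given by a finite group $G$, a central element $u$ with $u^2=1$, and a representation $V$ on which $u$ acts by $-1$. The integer $\FP\Bc'=2^{\dim V}|G|$ divides $n$, and $|G|$ is even if $V\neq0$. Hence $V=0$.

Thus $\Bc'$ contains the Tannakian category $\Rep(G_0)$, where $G_0=G/\langle u\rangle$. The de-equivariantization of $\Bc$ by $\Rep(G_0)$ is a braided finite tensor category of dimension $n/|G_0|$, and $\Bc$ is its $G_0$-equivariantization \cite[Section 4]{DGNO}. Since $\Bc$ is not semisimple, neither is the de-equivariantization. By minimality $G_0=1$. \epf

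\subsection{The ribbon extension}

Let $u_X:X\to X^{**}$ be the Drinfeld isomorphism of $\Bc$. Then
$$\delta_X=\big((u_{X^*})^*\big)^{-1}u_X:X\to X^{****}$$
is a tensor isomorphism \cite[Section 8.10]{EGNO}. So the double dual functor defines an action of $\Z/2$ on $\Bc$ by braided autoequivalences. Let $\Ac$ be the equivariantization. Its objects are the pairs $(X,j)$, where $j:X\to X^{**}$ is an isomorphism such that $j^{**}j=\delta_X$.

The maps $j$ form a pivotal structure on $\Ac$. The relation $j^{**}j=\delta_X$ says that the twist $\theta=u^{-1}j$ satisfies $\theta_{X^*}=(\theta_X)^*$. Thus $\Ac$ is a ribbon category. This is the categorical form of the ribbon extension of \cite{RT}, see also \cite{K}. The category $\Ac$ is integral and non-semisimple, and $\FP\Ac=2n$.

The object $s=(\uno,-\id)$ is transparent, with $\dim s=\theta_s=-1$. The simple objects of $\Ac$ are the lifts of the simple objects of $\Bc$. Each simple object of $\Bc$ has two lifts, which are exchanged by $s$. The simple objects of $\Ac'$ are the lifts of those of $\Bc'$, so they form a group $\Gamma$ of order $2$ or $4$. We put
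$$n_0=2n/|\Gamma|,\qquad\eta(\gamma)=\dim\gamma\in\{\pm1\}\quad(\gamma\in\Gamma).$$
If $\Bc'=\Vect$, then $\Gamma=\{\uno,s\}$ and $n_0=n$. If $\Bc'=\sVect$, then $n_0=n/2$ is odd. The self-braiding of $\gamma\in\Gamma$ is $1$ for $\gamma\in\{\uno,s\}$, and it is $-1$ otherwise. The twist $\theta_\gamma$ is the product of the self-braiding and $\eta(\gamma)$. Therefore
\begin{equation}\label{theta-eta}
\theta_\gamma=\eta(\gamma)=1\quad\Longrightarrow\quad\gamma=\uno.
\end{equation}

\subsection{The center}

Let $\Do=\Zc(\Ac)$. It is factorizable and pivotal, and $\FP\Do=4n^2$. Let $Q$ be its Frobenius--Perron object. The braiding gives embeddings
$$i_+:\Ac\to\Do,\qquad i_-:\Ac^{\rev}\to\Do.$$
Their images centralize each other and intersect in $\Ac'$. We regard $\Gamma$ as a group of objects of $\Do$.

For $\gamma\in\Gamma$ and $Y\in\Irr\Do$, the monodromy $m_{\gamma,Y}$ is a scalar $\kappa(\gamma,Y)$. Since $\Do$ has no non-trivial transparent objects, these scalars define a faithful grading of $\Do$ by the dual group $\widehat\Gamma$. Let $\Do_0$ be its trivial component. For $Y$ simple and $W$ simple projective we have
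\begin{equation}\label{kappa}
\rho(\gamma)_Y=\eta(\gamma)\kappa(\gamma,Y)\id_Y,\qquad\omega_{\gamma\ot W}(Y)=\kappa(\gamma,Y)\,\omega_W(Y).
\end{equation}
Consider the braided pivotal functor
$$\Phi:\Ac\boxtimes\Ac^{\rev}\to\Do_0,\qquad\Phi(X\boxtimes X')=i_+(X)\ot i_-(X').$$

\begin{lema}\label{Phi}
The functor $\Phi$ is surjective. It identifies $\Do_0$ with the de-equivariantization of $\Ac\boxtimes\Ac^{\rev}$ by the Tannakian subcategory generated by the objects $\gamma\boxtimes\gamma^{-1}$, $\gamma\in\Gamma$.
\end{lema}
\pf The image of a morphism from an object of $i_+(\Ac)$ to an object of $i_-(\Ac)$ lies in the semisimple category $\Ac'$. So, for $X,X'$ simple, the space
$$\Hom_\Do\big(\Phi(P_X\boxtimes P_{X'}),\uno\big)=\Hom_\Do\big(i_+(P_X),i_-(P_{X'})^*\big)$$
is one-dimensional if $X\simeq X'^*\in\Gamma$, and it is zero otherwise. Hence the right adjoint of $\Phi$ sends $\uno$ to an object of dimension $|\Gamma|$. The image of $\Phi$ then has dimension $4n^2/|\Gamma|=\FP\Do_0$, so $\Phi$ is surjective.

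The objects $\gamma\boxtimes\gamma^{-1}$ are transparent, and $\Phi$ sends them to $\uno$. Thus they generate a Tannakian subcategory, and $\Phi$ factors through the de-equivariantization. The induced functor is surjective and its source and target have the same dimension, so it is an equivalence. \epf

Consequently $\widehat\Gamma$ acts on $\Do_0$ by braided pivotal autoequivalences, and $\Phi$ is the forgetful functor from $\Do_0^{\widehat\Gamma}$. We shall use the usual consequences.
\begin{itemize}
\item An object $Z$ is projective if and only if $\Phi(Z)$ is projective.
\item If $Z$ is simple, then $\Phi(Z)$ is semisimple and $\widehat\Gamma$-stable. Every simple object of $\Do_0$ is a summand of such a $\Phi(Z)$.
\item If $Z_1,Z_2$ are simple and $\Phi(Z_1),\Phi(Z_2)$ have a common summand, then $Z_2\simeq(\gamma\boxtimes\gamma^{-1})\ot Z_1$ for some $\gamma\in\Gamma$.
\item The image of $\Phi$ spans the $\widehat\Gamma$-invariants in $\Gr\Do_0\ot\ku$.
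\end{itemize}

\begin{lema}\label{compare}
Let $W,W'$ be simple projective objects of $\Do$.
\begin{itemize}
\item[1.] If $W\in\Do_0$, and $\omega_W$ and $\omega_{W'}$ agree on the image of $\Phi$, then $W'\simeq\gamma\ot g(W)$ for some $\gamma\in\Gamma$, $g\in\widehat\Gamma$.
\item[2.] $Q^*\simeq\gamma\ot Q$ for some $\gamma\in\Gamma$.
\item[3.] $\gamma\ot Q\not\simeq Q$ for $\uno\neq\gamma\in\Gamma$.
\end{itemize}
\end{lema}
\pf Two characters of a commutative algebra that agree on the invariants of a finite group of automorphisms are conjugate under that group. We apply this twice. First, characters of $\Gr\Do_0$ that agree on the image of $\Phi$ are conjugate under $\widehat\Gamma$. Second, $\Gamma$ acts on $\Gr\Do\ot\ku$ through $\kappa$, with invariants $\Gr\Do_0\ot\ku$. So by \eqref{kappa}, simple projective objects whose characters agree on $\Gr\Do_0$ lie in the same $\Gamma$-orbit. This proves part 1.

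\smallbreak

2. Let $X$ be an object of $i_+(\Ac)$ or of $i_-(\Ac)$. The transpose of $\rho(X^*)_Q$ is the right partial trace over $X$ of $m_{Q^*,X}$. Since $X$ belongs to a ribbon subcategory, this equals the left partial trace $\rho(X)_{Q^*}$. Hence $\omega_{Q^*}(X)=d_X$, and $\omega_{Q^*}$ agrees with $\FP$ on the image of $\Phi$. As $\FP$ is $\widehat\Gamma$-invariant, the two characters agree on $\Gr\Do_0$. So $Q^*$ is in the $\Gamma$-orbit of $Q$.

\smallbreak

3. This follows from \eqref{kappa}, because the grading is faithful and $\omega_Q=\FP$ vanishes on no simple object. \epf

\section{Admissible characters}\label{s:admissible}

\begin{defi}
A character $\chi$ of $\Gr\Ac$ is \emph{admissible} if $\chi|_\Gamma=\eta$ and $\chi(P)\neq0$ for some projective object $P$.
\end{defi}

\subsection{The twisted Grothendieck ring}\label{ss:twisted}

Let $S$ be a finite $\Gamma$-set. We write $\overline{\Z S}$ for the quotient of $\Z S$ by the elements $\gamma x-\eta(\gamma)x$, taken modulo torsion. Suppose that no non-trivial element of $\ker\eta$ has a fixed point in $S$. Then the elements of the non-free orbits vanish in $\overline{\Z S}$, and any set of representatives of the free orbits is a basis.

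This applies to $S=\Irr\Ac$. Indeed, $\gamma\ot X\simeq X$ implies $\theta_\gamma=1$, and we can use \eqref{theta-eta}. We obtain a commutative ring
$$\Lambda=\overline{\Gr\Ac},$$
whose characters are the characters of $\Gr\Ac$ that restrict to $\eta$ on $\Gamma$.

\subsection{Existence}

\begin{prop}\label{existence}
There exists an admissible character.
\end{prop}
\pf Suppose not. Then every projective object is nilpotent in $\Lambda$. We shall prove that $4$ divides $n$, which is a contradiction.

\smallbreak

\emph{Case 1: $\Bc'=\sVect$.} Let $z\in\Bc'$ be the odd invertible object. We claim that $d_X$ is even whenever there is an isomorphism $\phi:z\ot X\to X$ in $\Bc$. Put $\phi'=\phi\,c_{X,z}$. Since $c_{z,z}=-\id$, naturality of the braiding gives $\phi'(\phi\ot\id_z)=-\phi(\id_z\ot\phi')$. So the automorphism $\tau=(\phi'\ot\id)(\id\ot\phi^{-1})$ of $X\ot X$ satisfies
$$\tau(\phi\ot\id_X)=-(\phi\ot\id_X)(\id_z\ot\tau).$$
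Therefore the generalized eigenspaces of $\tau$ for $\lambda$ and $-\lambda$ have the same dimension. Thus $d_X^2$ is even, which proves the claim.

Since $s$ acts freely on $\Irr\Ac$, a non-free $\Gamma$-orbit has two elements. By the claim they have even dimension. Hence $\FP$ modulo $2$ defines a ring homomorphism $\Lambda\to\Z/2$. It kills nilpotent elements, so all projective objects of $\Ac$ have even dimension. Every $\Gamma$-orbit, free or not, then contributes a multiple of $8$ to $2n=\sum_Xd_Xd_{P_X}$. So $4\mid n$.

\smallbreak

\emph{Case 2: $\Bc'=\Vect$.} The eigenvalue of $\theta$ is constant on each block of $\Ac$, and tensoring with $s$ changes its sign. The socle of $P_\uno$ is invertible, so it belongs to $\Gamma=\{\uno,s\}$ by Lemma \ref{reduction}. It lies in the block of $\uno$, so it is $\uno$. Thus $\Ac$ is unimodular. By the existence of a modified trace, $P_Y$ is the injective hull of $Y$ and the Cartan matrix $(C_{XY})$ of $\Ac$ is symmetric.

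Choose the set $S$ of simple objects of a union of blocks so that $\Irr\Ac=S\sqcup sS$. Consider the element
$$T=\sum_{X\in S}P_XX^*=\sum_{X,Y\in S}C_{XY}\,YX^*\in\Gr\Ac.$$
We have $\FP T=n$ and $T^*=T$. For $Y\in\Irr\Ac$, the trace of multiplication by $P_Y$ on $\Gr\Ac$ is
$$\sum_{X\in\Irr\Ac}\dim\Hom(P_X\ot X^*,P_Y)=2[T:Y].$$
By our assumption, every character vanishes on $(1-s)P_Y$. This element is therefore nilpotent, and $[T:Y]=[T:sY]$.

We now group the simple objects into the sets $\{Y,sY,Y^*,sY^*\}$, on which the multiplicity in $T$ and the dimension are constant. The objects $Y^*$ and $sY$ have opposite twists, so they are not isomorphic. If $Y\not\simeq Y^*$, the set has four elements and contributes a multiple of $4$ to $\FP T$.

Suppose that $\phi:Y\to Y^*$ is an isomorphism. Then $\phi^*j_Y=\nu(Y)\phi$, where $\nu(Y)=\pm1$ is the Frobenius--Schur indicator. Passing from $Y$ to $sY$ replaces $j_Y$ by $-j_Y$ and keeps $\phi$ equivariant. So $\nu(sY)=-\nu(Y)$, and we may assume that $\nu(Y)=-1$. We claim that $[T:Y]$ is even.

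The terms of $T$ with two different indices come in mutually dual pairs. It is therefore enough to consider $Z=X\ot X^*$. This object has the isomorphism $\psi=j_X\ot\id:Z\to Z^*$, which satisfies $\psi^*j_Z=\psi$. We show by induction on the length that $[Z:Y]$ is even for every $Z$ with such a symmetric form. Let $U\subseteq Z$ be simple. If the form is non-zero on $U$, then $\nu(U)=1$ and $Z=U\oplus U^\perp$, and we pass to $U^\perp$. Otherwise $U\subseteq U^\perp$ and $Z/U^\perp\simeq U^*$, and we pass to $U^\perp/U$. In both cases the parity of the multiplicity of $Y$ does not change. This proves the claim.

So $\{Y,sY\}$ also contributes a multiple of $4$ to $\FP T$, and $4\mid n$. \epf

\subsection{The simple projective object of an admissible character}

Let $F:\Do\to\Ac$ be the forgetful functor.

\begin{lema}\label{idempotent}
If $\chi$ is admissible, then $f_\chi\neq0$, and the local factor of $\Gr\Ac\ot\ku$ at $\chi$ is spanned by the idempotent $e_\chi=E_\chi/f_\chi$.
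\end{lema}
\pf If $P,P'\in\Ac$ are projective, then $\Phi(P\boxtimes P')$ is projective, and $F$ sends it to $P\ot P'$. Hence $J_\Ac^4\subseteq F(J_\Do^2)$. By Theorem \ref{GR} the right side is spanned by orthogonal idempotents. Since $\chi(J_\Ac)\neq0$, the local factor at $\chi$ is contained in $J_\Ac^4$. So it is reduced, and hence one-dimensional.

Take a projective $P$ with $\chi(P)\neq0$. In $K_0(\Ac)\ot\ku$ we have $P\ot E_\chi=\chi(P)E_\chi\neq0$, and the left side depends only on the image of $E_\chi$ in $\Gr\Ac\ot\ku$. This image is therefore a non-zero element of the local factor at $\chi$, and the lemma follows. \epf

For $X\in\Irr\Ac$, let $\varphi_X^{\pm}$ be the character of $\Gr\Ac$ by which $\rho\, i_\pm$ acts on $i_\pm(X)$. Since the images of $i_+$ and $i_-$ centralize each other, $\rho\,i_+$ acts on $\Phi(X\boxtimes X')$ by $\varphi^+_X$, and $\rho\,i_-$ acts on it by $\varphi^-_{X'}$.

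\begin{prop}\label{V}
Let $\chi$ be admissible, and put $\varepsilon=i_+(e_\chi)$. Let $\No$ be the sum of the blocks of $\Do$ on which $\rho(\varepsilon)$ is the identity.
\begin{itemize}
\item[1.] The set $\{X\in\Irr\Ac:\varphi^+_X=\chi\}$ is the $\Gamma$-orbit of a simple projective object $V=V_\chi$.
\item[2.] Every object of $\No$ is a quotient of $\Phi(V\boxtimes P)$ for some projective $P\in\Ac$.
\item[3.] $[\varepsilon Q:Q]=\dfrac{|\Gamma V|}{|\Gamma|^2}\,\dfrac{d_V^2}{n_0}$.
\end{itemize}
\end{prop}
\pf Since $\chi|_\Gamma=\eta$, equation \eqref{kappa} shows that $\No\subseteq\Do_0$.

\smallbreak

1. The idempotent $i_+(e_\chi)\,i_-(e_\chi)$ lies in $J_\Do$, hence in $J_\Do^2$. It is non-zero because $F$ maps it to $e_\chi$. By Theorem \ref{GR} it equals $\sum_{W\in\Pi}q_W$ for a non-empty set $\Pi$ of simple projective objects. These objects lie in $\Do_0$ and satisfy $\omega_W i_\pm=\chi$. Fix $W\in\Pi$, and choose simple objects $V,V'$ such that $W$ is a summand of $\Phi(V\boxtimes V')$. Then $\varphi^+_V=\varphi^-_{V'}=\chi$.

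Let $X$ be simple with $\varphi^+_X=\chi$. Then $\Phi(X\boxtimes V')$ is a direct sum of objects of $\Pi$. So it is projective, and $X$ is projective. Let $W'$ be a simple summand of $\Phi(X\boxtimes V')$. By Lemma \ref{compare}, $W'\simeq\gamma\ot g(W)$, and this is also a summand of $\Phi((\gamma\ot V)\boxtimes V')$. Hence $X\in\Gamma V$. Conversely, $\varphi^+_{\gamma\ot V}=\varphi^+_V$ for all $\gamma\in\Gamma$.

\smallbreak

2. For $X$ simple and $P$ projective, $\rho(\varepsilon)$ acts on $\Phi(P_X\boxtimes P)$ as the identity if $X\in\Gamma V$, and as zero otherwise. Every projective object of $\Do_0$ is a summand of a sum of such objects. Also $\Phi((\gamma\ot V)\boxtimes P)\simeq\Phi(V\boxtimes(\gamma\ot P))$. The assertion follows.

\smallbreak

3. We have $\Phi(R_\Ac\boxtimes R_\Ac)=|\Gamma|R_{\Do_0}$. Taking components in $\No$ gives
$$|\Gamma|\FP R_\No=|\Gamma V|\,d_V^2\cdot2n.$$
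Now apply Lemma \ref{mass}, with $\FP\Do=4n^2$ and $2n=|\Gamma|n_0$. \epf

\section{The module category generated by $Q$}\label{s:module}

Let $\Mo\subseteq\Do$ be the full subcategory of subquotients of the objects $Q\ot i_+(X)$, $X\in\Ac$. It is a module category over $\Ac$ through $i_+$. By Lemma \ref{compare} it is closed under duality.

\subsection{Exactness}

\begin{lema}\label{exact}
Let $Y\in\Mo$.
\begin{itemize}
\item[1.] $\rho(i_-(X))_Y=d_X\id_Y$ for all $X\in\Ac$.
\item[2.] If $P\in\Ac$ is projective, then $i_+(P)\ot Y$ is projective in $\Do$. In particular, if $Y$ is simple, its projective cover in $\Do$ belongs to $\Mo$.
\item[3.] No non-trivial element of $\ker\eta$ fixes a simple object of $\Mo$.
\end{itemize}
\end{lema}
\pf 1. This holds for $Y=Q$. It then holds for $Q\ot i_+(X_1)$, because $i_+(X_1)$ centralizes $i_-(X)$. By naturality it holds for subquotients.

\smallbreak

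2. Let $P'\neq0$ be projective in $\Ac$. The map $\rho(i_-(P'))_Y$ is invertible by part 1, and it factors through $i_-(P'^*\ot P')\ot Y$. So $i_+(P)\ot Y$ is a direct summand of the projective object $\Phi(P\boxtimes(P'^*\ot P'))\ot Y$. If $Y$ is simple, its projective cover is a summand of $i_+(P_\uno)\ot Y$.

\smallbreak

3. Suppose that $Y$ is simple, $\eta(\gamma)=1$ and $\gamma\ot Y\simeq Y$. By part 1 and \eqref{kappa}, $\kappa(\gamma,Y)=1$. The twist of $\Do$ given by its pivotal structure then satisfies $\theta_{\gamma\ot Y}=\theta_\gamma\theta_Y$. So $\theta_\gamma=1$, and $\gamma=\uno$ by \eqref{theta-eta}. \epf

Let $\Gr\Mo\subseteq\Gr\Do$ and $K_0(\Mo)\subseteq K_0(\Do)$ be spanned by the simple objects of $\Mo$ and by their projective covers, respectively. Both are $\Gr\Ac$-modules.

\subsection{Multiplicity one}

\begin{prop}\label{rankone}
If $\chi$ is admissible, then $e_\chi(\Gr\Mo\ot\ku)$ is one-dimensional.
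\end{prop}
\pf We keep the notation of Proposition \ref{V}. The space in question is non-zero by part 3 of that proposition. Let $P\in\Ac$ be projective. To lighten the formulas we write $V$ for $i_+(V)$ and $P$ for $i_-(P)$, and we put $U=V\ot P$.

We claim that for every $h\in\End(U)$ there is a scalar $a(h)$ such that
\begin{equation}\label{claim}
\ptr_U\big((h\ot\id_Y)\,m_{U,Y}\big)=a(h)\,\rho(V)_Y\qquad\text{for all }Y\in\Mo.
\end{equation}
The endomorphism $h$ corresponds to a morphism $V^*\ot V\to P\ot P^*$, whose image lies in $\Ac'$. By linearity we may thus assume that
$$h=(\id_V\ot h_2)(h_1\ot\id_P),\qquad h_1:V\to V\ot\gamma,\quad h_2:\gamma\ot P\to P,$$
with $\gamma\in\Gamma$. Define natural transformations $\Psi_Y:Y\to\gamma\ot Y$ and $\Psi'_Y:\gamma\ot Y\to Y$ by
\begin{align*}
\Psi_Y&=\ptr_V\big((h_1\ot\id_Y)\,m_{V,Y}\big),\\
\Psi'_Y&=\ptr_P\big((h_2\ot\id_Y)(\id_\gamma\ot m_{P,Y})(c_{P,\gamma}\ot\id_Y)\big).
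\end{align*}
Since $m_{V,P}=\id$, we have $m_{V,Y\ot P}=m_{V,Y}\ot\id_P$. The hexagon axioms and naturality with respect to $c_{P,Y}$ then give
\begin{align*}
m_{U,Y}&=(\id_V\ot m_{P,Y})\,m_{V,P\ot Y},\\
\Psi_{P\ot Y}&=(c_{P,\gamma}\ot\id_Y)(\id_P\ot\Psi_Y).
\end{align*}
Taking the partial trace first over $V$ and then over $P$, we see that the left side of \eqref{claim} is $\Psi'_Y\Psi_Y$.

For $X\in i_+(\Ac)$ we have $\Psi'_{Q\ot X}=\Psi'_Q\ot\id_X$, because $X$ centralizes $P$. If $\gamma\neq\uno$, then $\Psi'_Q=0$ by Lemma \ref{compare}(3), so $\Psi'$ vanishes on $\Mo$. If $\gamma=\uno$, then $\Psi'_Q$ is a scalar, and $\Psi'$ is the same scalar on all of $\Mo$. In this case $h_1$ is a scalar too, so $\Psi$ is a multiple of $\rho(V)$. This proves \eqref{claim}.

\smallbreak

Define a linear form $\ell$ on $K_0(\Mo)\ot\ku$ by $\ell(Y)=t_Y(\rho(V)_Y)$. By \eqref{hopf} and \eqref{claim},
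$$t_U\big(h\,\rho(x)_U\big)=a(h)\,\ell(x)\qquad\text{for all }x\in K_0(\Mo)\ot\ku.$$
Suppose that $\ell(x)=0$. By non-degeneracy of the modified trace, $\rho(x)_U=0$ for every $U$ as above. By Proposition \ref{V}(2), $\rho(x)$ vanishes on $\No$, that is, $\rho(\varepsilon x)=0$. Since $\rho$ is injective, $\varepsilon x=0$ in $\Gr\Do\ot\ku$.

So the linear map $K_0(\Mo)\ot\ku\to e_\chi(\Gr\Mo\ot\ku)$, $x\mapsto\varepsilon x$, has rank at most one. It is surjective by Lemma \ref{exact}(2), because $e_\chi$ is an idempotent in $J_\Ac$. \epf

\subsection{The codegree of an admissible character}

\begin{prop}\label{codegree}
If $\chi$ is admissible, then $|f_\chi|=2n$.
\end{prop}
\pf We apply Lemma \ref{parity} to the ring $\Lambda$. Let $I$ be the ideal spanned by the projective objects. With the notation of \S\ref{ss:twisted}, put
$$L=\overline{\Gr\Mo},\qquad L'=\overline{K_0(\Mo)},$$
and let $C:L'\to L$ send a projective object to its class. By Lemma \ref{exact}(2), $IL\subseteq C(L')$. Define
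$$\langle P,Y\rangle=\sum_{\gamma\in\Gamma}\eta(\gamma)\dim\Hom_\Do(P\ot Y,\gamma).$$
This descends to a pairing $L'\times L\to\Z$. It satisfies $\langle xP,Y\rangle=\langle P,xY\rangle$ because $\Do$ is braided. For $Y,Z$ simple, $\dim\Hom(P_Z\ot Y,\gamma)$ is $1$ if $Z\simeq\gamma\ot Y^*$, and it is $0$ otherwise. By Lemma \ref{exact}(3), $L$ and $L'$ have bases indexed by the free $\Gamma$-orbits in $\Irr\Mo$. Since $\Mo$ is closed under duality, the pairing is perfect.

Let $S$ be a set of representatives of the free orbits in $\Irr\Ac$. The character $\chi$ vanishes on the other orbits. So in $\Lambda\ot\ku$ we have $E_\chi=|\Gamma|E$ and $f_\chi=|\Gamma|f$, where
\begin{equation}\label{E}
E=\sum_{X\in S}\chi(X^*)P_X,\qquad f=\chi(E).
\end{equation}
Thus $e=E/f$ is the image of $e_\chi$. By Proposition \ref{rankone}, $e(L\ot\ku)$ is one-dimensional.

Take for $y$ the class of $Q^*$ in $L'$. By Lemma \ref{compare}(2), $C(y)=\pm Q$. Since $\gamma e_\chi=\eta(\gamma)e_\chi$, Proposition \ref{V}(3) gives
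$$w=\pm\sum_{\gamma\in\Gamma}\eta(\gamma)\,[\varepsilon Q:\gamma\ot Q]=\pm|\Gamma|\,[\varepsilon Q:Q]=\pm\frac{|\Gamma V|}{|\Gamma|}\,\frac{d_V^2}{n_0}.$$
If $\Bc'=\Vect$, then $|\Gamma V|=|\Gamma|$. Otherwise $|\Gamma V|/|\Gamma|$ is a power of $2$ and $n_0$ is odd. As $d_V$ is an integer and $n_0$ is square-free, in both cases the rational number $w$ has odd $p$-adic valuation for every prime $p\mid n_0$. So $v_\pp(w)\equiv r\pmod2$ for every prime $\pp$ above $p$, where $r$ is its ramification index. By Lemma \ref{parity}, $v_\pp(f)\geq r=v_\pp(n_0)$.

It follows that $f/n_0=f_\chi/2n$ is a non-zero algebraic integer. Its conjugates are the numbers $f_{\sigma\chi}/2n$, which have absolute value at most $1$. Their product is a non-zero integer, so they all have absolute value $1$. \epf

\section{Braided categories of square-free dimension}\label{s:main}

\subsection{The main result}

\begin{teo}\label{main}
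Let $\Bc$ be a braided finite tensor category over an algebraically closed field of characteristic zero. If $\FP\Bc$ is a square-free integer, then $\Bc$ is semisimple.
\end{teo}
\pf Suppose not, and let $\Bc$ be a counterexample of minimal dimension $n$, as in Section \ref{s:equi}. Let $\chi_1,\dots,\chi_k$ be the admissible characters. By Proposition \ref{existence}, $k\geq1$. By Proposition \ref{codegree} and Lemma \ref{grading}, for all $i$ and all $X\in\Irr\Ac$ we have
$$f_{\chi_i}=2n,\qquad\chi_i(X)\chi_i(X^*)=d_X^2.$$
In particular $\chi_i(X)\neq0$, so all $\Gamma$-orbits in $\Irr\Ac$ are free.

Among the simple projective objects $V_{\chi_1},\dots,V_{\chi_k}$, choose one, $V$, of minimal dimension $d$. They lie in $k$ different orbits, so $k|\Gamma|d^2\leq2n$. That is,
\begin{equation}\label{upper}
kd^2\leq n_0.
\end{equation}

Let $E_i$ be the element \eqref{E} for $\chi_i$, where we choose $S$ so that $V\in S$. The class of $V$ is nilpotent in every local factor of $\Lambda\ot\ku$ that does not belong to an admissible character. By Lemma \ref{idempotent}, the remaining local factors are spanned by the idempotents $E_i/n_0$. So for large $N$ we have
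$$(VV^*)^NV=\sum_{i=1}^kd^{2N}\chi_i(V)\,\frac{E_i}{n_0}\qquad\text{in }\Lambda\ot\ku.$$
Each object $\gamma\ot V$ forms a block by itself. Hence the coefficient of $V$ in $E_i$, with respect to the basis $S$, is $\chi_i(V^*)$. The coefficient of $V$ in $(VV^*)^NV$ is therefore $kd^{2N+2}/n_0$, and it is an integer. Since $n_0$ is square-free, $n_0$ divides $kd$. Together with \eqref{upper}, this gives $d=1$.

So $V$ is both invertible and projective. Then $\uno\simeq V\ot V^*$ is projective and $\Ac$ is semisimple, a contradiction. \epf

\subsection{Consequences}

Theorem \ref{main} removes the semisimplicity hypothesis from the known classification results in square-free dimension.

\begin{cor}
Let $n$ be a square-free integer.
\begin{itemize}
\item[1.] Every quasitriangular quasi-Hopf algebra of dimension $n$ is semisimple.
\item[2.] Every quasitriangular Hopf algebra of dimension $n$ is isomorphic to a group algebra.
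\item[3.] If $n$ is odd, every braided finite tensor category of dimension $n$ is tensor equivalent to $\Rep(G)$ for a group $G$ of order $n$.
\item[4.] A finite tensor category of dimension $n$ that is Morita equivalent to a braided one is semisimple.
\end{itemize}
\end{cor}
\pf Part 1 is Theorem \ref{main} for the category of representations. Part 2 is known for semisimple Hopf algebras \cite[Corollary 1.2 and Remark 4.8]{BD}, and part 3 is known for fusion categories \cite{BN}. So both follow from the theorem. For part 4, Morita equivalence preserves the Frobenius--Perron dimension \cite[Section 7.16]{EGNO}, and the dual of a fusion category with respect to an indecomposable exact module category is a fusion category \cite{ENO2}. \epf

For odd $n$, part 2 is the theorem of \cite{Na}.

\begin{rmk}\label{limits}
Some hypothesis on $n$ is needed. Tensoring Sweedler's algebra or $u_q(\mathfrak{sl}_2)$ with group algebras gives non-semisimple quasitriangular Hopf algebras of every dimension divisible by $4$ or by the cube of an odd prime.

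Our proof does not give the result for a tensor category $\ca$ without a braiding. One would like to pass to the center $\Zc(\ca)$, but its dimension is a perfect square, and the parity hypothesis of Lemma \ref{parity} then fails. For such categories the problem stated in the Introduction remains open in general.
\end{rmk}

\begin{thebibliography}{EGNO2}

\bibitem[BN]{BN} A. Brugui\`eres and S. Natale, \emph{Exact sequences of tensor categories}, Int. Math. Res. Not. (2011), no. 24, 5644--5705.

\bibitem[BD]{BD} S. Burciu and J. Dong, \emph{On braided fusion categories of almost square-free dimension and pointed central de-equivariantizations}, arXiv:2611.40729.

\bibitem[D]{D} P. Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. \textbf{2} (2002), 227--248.

\bibitem[DGNO]{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik, \emph{On braided fusion categories I}, Selecta Math. (N.S.) \textbf{16} (2010), 1--119.

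\bibitem[EG]{EG} P. Etingof and S. Gelaki, \emph{Some properties of finite-dimensional semisimple Hopf algebras}, Math. Res. Lett. \textbf{5} (1998), 191--197.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[EGNO2]{EGNO2} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories of prime Frobenius--Perron dimension}, arXiv:2612.45644.

\bibitem[EN]{EN} P. Etingof and D. Nikshych, \emph{Tensor categories of Frobenius--Perron dimension $pq$}, arXiv:2612.48448.

\bibitem[ENO1]{ENO1} P. Etingof, D. Nikshych and V. Ostrik, \emph{An analogue of Radford's $S^4$ formula for finite tensor categories}, Int. Math. Res. Not. (2004), no. 54, 2915--2933.

\bibitem[ENO2]{ENO2} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion categories}, Ann. of Math. (2) \textbf{162} (2005), 581--642.

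\bibitem[GR]{GR} A. M. Gainutdinov and I. Runkel, \emph{Projective objects and the modified trace in factorisable finite tensor categories}, Compos. Math. \textbf{156} (2020), 770--821.

\bibitem[GKP]{GKP} N. Geer, J. Kujawa and B. Patureau-Mirand, \emph{M-traces in (non-unimodular) pivotal categories}, Algebr. Represent. Theory \textbf{25} (2022), 759--776.

\bibitem[J]{J} H. Jacobinski, \emph{On extensions of lattices}, Michigan Math. J. \textbf{13} (1966), 471--475.

\bibitem[K]{K} Q. T. Kolt, \emph{On the formal ribbon extension of a quasitriangular Hopf algebra}, arXiv:2412.20339.

\bibitem[Na]{Na} S. Natale, \emph{$R$-matrices and Hopf algebra quotients}, Int. Math. Res. Not. (2006), Art. ID 47182.

\bibitem[Ng1]{Ng1} S.-H. Ng, \emph{Hopf algebras of dimension $2p$}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2237--2242.

\bibitem[Ng2]{Ng2} S.-H. Ng, \emph{Hopf algebras of dimension $pq$, II}, J. Algebra \textbf{319} (2008), 2772--2788.

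\bibitem[RT]{RT} N. Reshetikhin and V. Turaev, \emph{Ribbon graphs and their invariants derived from quantum groups}, Comm. Math. Phys. \textbf{127} (1990), 1--26.

\bibitem[ZLY]{ZLY} X. Zhen, G. Liu and J. Yu, \emph{Hopf algebras of dimension $pq$ are trivial}, arXiv:2611.39864.

\bibitem[Z]{Z} Y. Zhu, \emph{Hopf algebras of prime dimension}, Int. Math. Res. Not. (1994), no. 1, 53--59.

\end{thebibliography}

\end{document}
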